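\documentclass{amsproc}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator*{\FreeProd}{\square}

\begin{document}

\title{Free Products via Initial and Final Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The funny tensor product of categories has an analogue for the algebras of any higher operad, and more generally for the algebras of any accessible monad over $\Set$ on a category of graphs enriched in a locally presentable category. In this paper we give a short proof of this theorem of Weber. The internal hom is the initial lift of the evaluation functions, and the tensor product is the final lift of the coordinate lines in a product of sets. No theory of monoidal monads is involved, and the enriching category need only be complete and cocomplete.
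\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}
A functor of two variables is functorial in each variable separately, and in addition satisfies an interchange law. Dropping this law leads from the cartesian product of categories to their \emph{funny tensor product}. In dimension 2 the Gray tensor product, in which interchange holds up to isomorphism, lies between these extremes and can be constructed from them \cite{BG17}. With higher Gray tensor products in view, it is thus natural to ask for a funny tensor product of higher categorical structures of every kind.

Weber provided one in \cite{Web}, under the name \emph{free product}. To a category $\ca E$ over $\Set$ he associates a symmetric multicategory $\ca F\ca E$, whose multimaps are morphisms of $\ca E$ in each variable separately. His main result, theorem(5.6) of \cite{Web}, says that $\ca F(\ca G(V)^T)$ is closed and representable whenever $V$ is locally presentable and $T$ is an accessible monad over $\Set$ on the category $\ca GV$ of $V$-graphs. His proof first treats $\ca GV$ itself. He then makes $T$ a symmetric monoidal monad, using the 2-functoriality of $\ca F$ and the 2-fully-faithful passage from monoidal categories to multicategories. Next he shows that $\ca F$ preserves Eilenberg-Moore objects. Finally he transfers the hom and tensor to the algebras by a multicategorical form of Kock's theory of commutative monads \cite{Kock}. We know of no other proof at this generality. For particular categories one can work directly with a pushout formula, as is done for $\Cat$ in \cite{BG15} and for $n$-precategories in \cite{FM}.

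Our proof takes none of these four steps. It consists of two observations. First, $\ca F\ca E$ is closed if $\ca E \to \Set$ has initial lifts of small families, and representable if it has final lifts of small families. In each case the required universal property is that of the lift, applied to one linear part at a time. Second, $\ca G(V)^T$ has both kinds of lift. The only outside input is the cocompleteness of $\ca G(V)^T$, a standard fact which \cite{Web} also quotes.

The idea comes from general topology. When $\ca E \to \Set$ is faithful, our constructions are the classical ones of the pointwise function space and the tensor product of separate continuity. See \cite{Bor} section(7.1) for spaces, and \v{C}in\v{c}ura \cite{Cin} for initially structured categories. What we add is that faithfulness can be dispensed with, and that Weber's theorem is then an instance.

Section(\ref{sec:funny}) describes the guiding example. The first observation is proved in section(\ref{sec:multicategories}) and the second in section(\ref{sec:free}), where Weber's result appears, with weaker hypotheses, as theorem(\ref{thm:main}). Some formal properties of free products are read off in section(\ref{ssec:properties}).

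\section{The funny tensor product and separate continuity}\label{sec:funny}
For spaces $A$ and $B$, the topology of pointwise convergence on the set of continuous maps $A \to B$ is the coarsest one making each evaluation $\phi \mapsto \phi(a)$ continuous. The topology of separate continuity on the set $A \times B$ is the finest one making each of the functions $a \mapsto (a,b)$ and $b \mapsto (a,b)$ continuous.

The funny structure on $\Cat$ follows the same pattern. The objects of $[A,B]$ are the functors $A \to B$, and a morphism $\phi \to \psi$ is an arbitrary family of morphisms $\phi a \to \psi a$. This is the universal way of making each evaluation into a functor. The tensor product has the pairs $(a,b)$ as objects, and is freely generated by a copy of $A$ along each row and a copy of $B$ along each column. The one difference is that continuity is a property of a function, whereas functoriality is extra structure on an object map. So we must keep track of which morphism lies over a given function.

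\section{Symmetric multicategories from categories over $\Set$}\label{sec:multicategories}

\subsection{Notation and terminology}\label{ssec:notation}
All categories are locally small. Throughout this section $\ca E$ is a category equipped with a functor $(-)_0 : \ca E \to \Set$, which need not be faithful. We say that a morphism $f$ of $\ca E$ lies \emph{over} the function $f_0$.

Given objects $A_1,\dots,A_n$ of $\ca E$, a \emph{line in direction $i$} is a sequence
\[ \ell = (a_1,\dots,a_{i-1},-,a_{i+1},\dots,a_n) \]
with a blank in position $i$ and $a_j \in A_{j,0}$ for $j \neq i$. Filling in the blank gives a function $A_{i,0} \to \prod_j A_{j,0}$, which we also denote by $\ell$.

\begin{definition}[\cite{Web}]
The objects of $\ca F\ca E$ are those of $\ca E$. A \emph{multimap} $f : (A_1,\dots,A_n) \to B$ consists of a function $f_0 : \prod_j A_{j,0} \to B_0$ and, for each $i$ and each line $\ell$ in direction $i$, a morphism $f(\ell) : A_i \to B$ over $f_0\ell$. The $f(\ell)$ are called the \emph{linear parts} of $f$.
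\end{definition}

Thus nullary multimaps are elements of $B_0$, and unary ones are morphisms of $\ca E$. Permutations act by reordering the variables. Let $f$ be as above, and let $g : (C,B,D) \to E$ be a multimap, where $C$ and $D$ are sequences of objects and $B$ is in position $k$. Write $a$, $c$ and $d$ for sequences of elements of $(A_j)_j$, $C$ and $D$. The composite $g \circ_k f$ has underlying function $(c,a,d) \mapsto g_0(c,f_0a,d)$. Its linear parts are, according to the position of the blank,
\begin{equation}\label{eq:composition}
\begin{aligned}
(g \circ_k f)(\ell,a,d) &= g(\ell,f_0a,d), \\
(g \circ_k f)(c,\ell,d) &= g(c,-,d) \circ f(\ell), \\
(g \circ_k f)(c,a,\ell) &= g(c,f_0a,\ell).
\end{aligned}
\end{equation}
So a linear part of an iterated composite is found by following the path from the blank to the output, evaluating all arguments off this path by the underlying functions, and composing in $\ca E$ the linear parts met along it. This depends neither on the order in which the composites were formed nor on the ordering of the variables. Hence $\ca F\ca E$ is a symmetric multicategory, with the identities of $\ca E$ as identities.

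A symmetric multicategory is \emph{closed} \cite{Man} when for all $A$ and $B$ there is a multimap $\rev : ([A,B],A) \to B$ such that, for every sequence $C$, each $f : (C,A) \to B$ equals $\rev \circ_1 g$ for a unique $g : C \to [A,B]$.

A multimap $\alpha : (A_1,\dots,A_n) \to P$ is \emph{strongly universal} when, for all sequences $C$ and $D$, each $f : (C,A_1,\dots,A_n,D) \to B$ equals $g \circ_k \alpha$ for a unique $g : (C,P,D) \to B$, where $k$ is the position of $P$. A multicategory is \emph{representable} \cite{Her} when every finite sequence of objects, including the empty one, is the domain of a strongly universal multimap.

\subsection{Initial and final lifts}\label{ssec:lifts}
The following terminology is that of topological categories \cite{AHS}. For one-element families it gives cartesian and cocartesian lifts, a point of view developed in \cite{DE}.

\begin{definition}\label{def:lifts}
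Let $S$ be a set.
\begin{enumerate}
\item Let $(B_k)_k$ be a family of objects of $\ca E$. An \emph{initial lift} of functions $u_k : S \to B_{k,0}$ is an object $P$ with $P_0 = S$, together with morphisms $\pi_k : P \to B_k$ over $u_k$, having the following property. Given an object $X$, a function $h : X_0 \to S$ and morphisms $f_k : X \to B_k$ over $u_kh$, there is a unique $f : X \to P$ over $h$ with $\pi_kf = f_k$ for all $k$.
\item Let $(A_k)_k$ be a family of objects of $\ca E$. A \emph{final lift} of functions $u_k : A_{k,0} \to S$ is an object $P$ with $P_0 = S$, together with morphisms $\iota_k : A_k \to P$ over $u_k$, having the following property. Given an object $X$, a function $h : S \to X_0$ and morphisms $f_k : A_k \to X$ over $hu_k$, there is a unique $f : P \to X$ over $h$ with $f\iota_k = f_k$ for all $k$.
\end{enumerate}
We say that $\ca E$ \emph{has initial lifts} (resp.\ \emph{has final lifts}) when these exist for all $S$ and all small families, including the empty one.
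\end{definition}

\noindent The restriction to small families matters, since lifts of large families would force $(-)_0$ to be faithful (\cite{AHS} theorem(21.3)).

\subsection{Closedness and representability}\label{ssec:closed-representable}
We now imitate the two topologies of section(\ref{sec:funny}).

\begin{proposition}\label{prop:closed}
If $\ca E$ has initial lifts then $\ca F\ca E$ is closed.
\end{proposition}
\begin{proof}
Given $A$ and $B$, let $(\pi_a : [A,B] \to B)_{a \in A_0}$ be an initial lift of the functions
\[ \ev_a : \ca E(A,B) \to B_0, \qquad \phi \mapsto \phi_0(a). \]
Define the multimap $\rev : ([A,B],A) \to B$ by
\[ \rev_0(\phi,a) = \phi_0(a), \qquad \rev(\phi,-) = \phi, \qquad \rev(-,a) = \pi_a. \]
Let $f : (C,A) \to B$ be given. By (\ref{eq:composition}), a multimap $g : C \to [A,B]$ satisfies $\rev \circ_1 g = f$ iff
\[ g_0(c) = f(c,-), \qquad \ev_a(g_0(c)) = f_0(c,a), \qquad \pi_a \circ g(\ell) = f(\ell,a) \]
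for all $a \in A_0$, all sequences $c$ of elements of $C$ and all lines $\ell$ of $C$. The first equation defines $g_0$. The second then holds because $f(c,-)$ lies over $f_0(c,-)$. Hence $f(\ell,a)$ lies over $\ev_ag_0\ell$. By initiality there is, for each $\ell$, exactly one $g(\ell)$ over $g_0\ell$ satisfying the third equation for all $a$.
\end{proof}

\begin{proposition}\label{prop:representable}
If $\ca E$ has final lifts then $\ca F\ca E$ is representable, by strongly universal multimaps whose underlying functions are identities.
\end{proposition}
\begin{proof}
Given $A_1,\dots,A_n$ with $n \geq 0$, put $S = \prod_j A_{j,0}$. Let $(\iota_\ell : A_i \to P)_\ell$ be a final lift of the family $(\ell : A_{i,0} \to S)_\ell$ of all lines in all directions. Define $\alpha : (A_1,\dots,A_n) \to P$ by
\[ \alpha_0 = 1_S, \qquad \alpha(\ell) = \iota_\ell. \]
Let $f : (C,A_1,\dots,A_n,D) \to B$ be given. By (\ref{eq:composition}) and since $\alpha_0 = 1_S$, a multimap $g : (C,P,D) \to B$ satisfies $g \circ_k \alpha = f$ iff
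\begin{enumerate}
\item $g_0 = f_0$,
\item $g$ and $f$ have the same linear parts in the directions of $C$ and $D$, and
\item $g(c,-,d) \circ \iota_\ell = f(c,\ell,d)$ for all $c$, $d$ and $\ell$.
\end{enumerate}
The first two conditions specify all of $g$ except the morphisms $g(c,-,d) : P \to B$. Fix $c$ and $d$, and let $h : S \to B_0$ be the function $a \mapsto f_0(c,a,d)$, over which $g(c,-,d)$ is required to lie. Each $f(c,\ell,d)$ lies over $h\ell$, so by finality exactly one morphism over $h$ satisfies the third condition.
\end{proof}

\section{Free products}\label{sec:free}

\subsection{Overview}
It remains to construct lifts of monad algebras. Recall that for a category $V$, a \emph{$V$-graph} $X$ is a set $X_0$ of objects together with a hom $X(a,b) \in V$ for all $a,b \in X_0$. A morphism $f : X \to Y$ is a function $f_0 : X_0 \to Y_0$ together with maps $X(a,b) \to Y(f_0a,f_0b)$ in $V$. These form a category $\ca GV$ over $\Set$.

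Throughout this section $(T,\eta,\mu)$ is a monad on $\ca GV$ \emph{over $\Set$}. That is, $(TX)_0 = X_0$, $(Tf)_0 = f_0$, and the components of $\eta$ and $\mu$ lie over identities. By the unit law every algebra structure $b : TB \to B$ also lies over an identity. We regard the category $\ca G(V)^T$ of algebras as over $\Set$ by taking sets of objects.

\subsection{Initial lifts of monad algebras}\label{ssec:initial}
The usual argument that limits lift to algebras also proves

\begin{lemma}\label{lem:initial}
If $V$ has small products then $\ca G(V)^T$ has initial lifts.
\end{lemma}
\begin{proof}
Given algebras $(B_k,b_k)$ and functions $u_k : S \to B_{k,0}$, define a $V$-graph $P$ by
\[ P_0 = S, \qquad P(s,t) = \prod_k B_k(u_ks,u_kt). \]
Let $\pi_k : P \to B_k$ be $u_k$ on objects and the $k$-th projection on homs. By the universal property of products this is an initial lift in $\ca GV$. In particular, two parallel graph morphisms into $P$ over the same function are equal as soon as their composites with each $\pi_k$ are.

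Since $b_kT(\pi_k)$ lies over $u_k$, there is a unique $p : TP \to P$ over $1_S$ with $\pi_kp = b_kT(\pi_k)$ for all $k$. The calculations
\begin{gather*}
\pi_kp\eta_P = b_k\eta_{B_k}\pi_k = \pi_k, \\
\pi_kpT(p) = b_kT(b_k)T^2(\pi_k) = b_k\mu_{B_k}T^2(\pi_k) = \pi_kp\mu_P
\end{gather*}
show that $(P,p)$ is an algebra, and the $\pi_k$ are algebra morphisms by the definition of $p$. Now let $f_k : (X,x) \to (B_k,b_k)$ be algebra morphisms over $u_kh$, and let $f : X \to P$ be the unique graph morphism over $h$ with $\pi_kf = f_k$ for all $k$. Both $fx$ and $pT(f)$ lie over $h$, and
\[ \pi_kfx = f_kx = b_kT(f_k) = \pi_kpT(f). \]
So $f$ is an algebra morphism.
\end{proof}

\subsection{Final lifts of monad algebras}\label{ssec:final}
When $V$ has an initial object, let $0$ be the $V$-graph with one object and initial hom, and let $I$ be the free algebra on $0$. Then $I$ has one object, and for each object $b$ of an algebra $B$ there is exactly one algebra morphism $I \to B$ which picks out $b$.

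\begin{lemma}\label{lem:final}
If $V$ has small products and an initial object, and $\ca G(V)^T$ is cocomplete, then $\ca G(V)^T$ has final lifts.
\end{lemma}
\begin{proof}
Let algebras $A_k$ and functions $u_k : A_{k,0} \to S$ be given. Form the diagram whose vertices are the $A_k$ and a copy $I_s$ of $I$ for each $s \in S$, and whose arrows are the morphisms $I_{u_ka} \to A_k$ picking out $a$, one for each $k$ and $a \in A_{k,0}$. A cocone with vertex $X$ is precisely a function $h : S \to X_0$ together with algebra morphisms $f_k : A_k \to X$ over $hu_k$. Let $(j,(\iota_k)_k)$ be a colimit cocone, with vertex $P$.

The functor $(-)_0 : \ca G(V)^T \to \Set$ preserves this colimit, because it has a right adjoint, sending a set $Z$ to the initial lift of the empty family of functions out of $Z$. A cocone with vertex $Z$ on the underlying diagram of sets is just a function $h : S \to Z$, the other components being forced to be $hu_k$. Thus $j : S \to P_0$ is a bijection. Renaming the objects of $P$ along $j$, and transporting the algebra structure, we may assume that $j = 1_S$. Then $f \mapsto (f_0,(f\iota_k)_k)$ is a bijection from algebra morphisms $P \to X$ to cocones with vertex $X$, which says that $P$ is a final lift.
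\end{proof}

\subsection{The main theorem}\label{ssec:main}
We call a monad \emph{accessible} when it preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$. We use two standard facts about the existence of limits and colimits.
\begin{enumerate}
\item[(a)] If $V$ is complete and cocomplete then so is $\ca GV$ (\cite{WebMult} section(2.2)).
\item[(b)] The category of algebras of an accessible monad on a complete and cocomplete category is cocomplete (\cite{Bor} proposition(4.3.6), see also \cite{Kel}).
\end{enumerate}
Since locally presentable categories are complete and cocomplete, theorem(5.6) of \cite{Web} is contained in

\begin{theorem}\label{thm:main}
Let $T$ be a monad on $\ca GV$ over $\Set$.
\begin{enumerate}
\item If $V$ has small products then $\ca F(\ca G(V)^T)$ is closed. The objects of $[A,B]$ are the algebra morphisms $A \to B$, and its homs are
\[ [A,B](\phi,\psi) = \prod_{a \in A_0} B(\phi_0a,\psi_0a). \]
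\item If $V$ is complete and cocomplete and $T$ is accessible, then $\ca F(\ca G(V)^T)$ is also representable, by strongly universal multimaps
\[ (A_1,\dots,A_n) \to \FreeProd_i A_i \]
whose underlying functions are identities.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is lemma(\ref{lem:initial}) together with proposition(\ref{prop:closed}). For the second, $\ca G(V)^T$ is cocomplete by (a) and (b), so lemma(\ref{lem:final}) and proposition(\ref{prop:representable}) apply.
\end{proof}

\noindent The algebra $\FreeProd_iA_i$ is the \emph{free product} of the $A_i$. Under the hypotheses of \cite{Web} it agrees with the one constructed there, since both represent the same multimaps. The usual passage from multicategories to monoidal categories \cite{Her} gives

\begin{corollary}\label{cor:smcc}
If $V$ is complete and cocomplete and $T$ is accessible, then the free product makes $\ca G(V)^T$ a symmetric monoidal closed category, with unit $I$ and internal hom $[A,B]$.
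\end{corollary}
\begin{proof}
Universality makes the binary free product a functor, and $I$ represents nullary multimaps. Strongly universal multimaps include the identities and are closed under composition and permutation of variables. Any two with the same domain are related by a unique morphism between their codomains, which is invertible. This provides the associativity, unit and symmetry isomorphisms. The two sides of each naturality or coherence equation agree after composition with a strongly universal multimap, and so are equal. Finally, morphisms $C \mathbin{\square} A \to B$ and morphisms $C \to [A,B]$ both correspond, naturally in $C$, to multimaps $(C,A) \to B$.
\end{proof}

\begin{example}\label{ex:operads}
Let $1 \leq n \leq \infty$ and let $V$ be the category of $(n{-}1)$-globular sets, so that $\ca GV$ is equivalent to the presheaf category of $n$-globular sets. The $n$-operads \cite{Bat} to which the theorem of \cite{Web} applies are the monads $A$ on $\ca GV$ over $\Set$ equipped with a cartesian monad morphism to the strict $n$-category monad $\ca T_{\leq n}$. For such an $A$ we have, naturally in $X$,
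\[ AX \cong A1 \times_{\ca T_{\leq n}1} \ca T_{\leq n}X. \]
The monad $\ca T_{\leq n}$ preserves filtered colimits (\cite{Lei} appendix F), and these commute with pullbacks of presheaves. So $A$ is accessible, and its algebras form a symmetric monoidal closed category. For $n = 1$ and $A = \ca T_{\leq 1}$ this is the structure of section(\ref{sec:funny}).
\end{example}

\subsection{Formal properties of the free product}\label{ssec:properties}
The proof of the main theorem is complete. We close by recovering three further results of \cite{Web} from the description of the free product as a final lift. Let $V$ and $T$ be as in corollary(\ref{cor:smcc}).

\begin{remark}[Free algebras]
Transposition across the adjunction $F^T \dashv U^T$ between graphs and algebras does not change object maps, so $F^T$ preserves final lifts. Applying this to the family of lines gives
\[ F^T\Bigl(\FreeProd_i X_i\Bigr) \cong \FreeProd_i F^TX_i \]
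for all $V$-graphs $X_1,\dots,X_n$, the free product on the left being that for the identity monad.
\end{remark}

\begin{remark}[Comparison with the cartesian product]
Suppose that $I$ is terminal. The product $\prod_jA_j$ of algebras is the initial lift of the projections out of $\prod_jA_{j,0}$. For a line $\ell = (a_1,\dots,-,\dots,a_n)$ in direction $i$, define $\kappa_\ell : A_i \to \prod_jA_j$ as follows. Its $i$-th component is the identity, and for $j \neq i$ its $j$-th component is the composite $A_i \to I \to A_j$ whose second arrow picks out $a_j$. Then $\kappa_\ell$ lies over $\ell$, so finality gives an identity on objects comparison
\[ \kappa : \FreeProd_j A_j \to \prod_j A_j. \]
In \cite{Web} section(5.4), a transfinite induction is used to show that $\kappa$ can be taken to be the identity on objects.
\end{remark}

\begin{remark}[The pushout formula]
Put $S = \prod_jA_{j,0}$ and $S_i = \prod_{j \neq i}A_{j,0}$, and denote copowers by a dot. For each $i$ consider the morphism
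\[ S \cdot I \to S_i \cdot A_i \]
which on the summand indexed by $(a_j)_j$ picks out $a_i$ in the summand indexed by $(a_j)_{j \neq i}$. A cocone with vertex $B$ on these $n$ morphisms is precisely a multimap $(A_1,\dots,A_n) \to B$, so $\FreeProd_iA_i$ is their wide pushout. The formula of \cite{Web} section(5.5) has cartesian products with discrete algebras in place of these copowers, and assumes that $T$ preserves coproducts and that $I$ is terminal. The form with copowers needs neither assumption.
\end{remark}

\section{Acknowledgements}
The multicategory $\ca F\ca E$, the main theorem for locally presentable $V$ and accessible $T$, and the results revisited in section(\ref{ssec:properties}) are due to Weber \cite{Web}. The use of initial and final structures to build a hom and a tensor product is borrowed from categorical topology, for which \cite{Cin} is the closest reference known to us.

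\begin{thebibliography}{99}

\bibitem{AHS} J.~Ad\'amek, H.~Herrlich and G.~E.~Strecker, \emph{Abstract and Concrete Categories}, Wiley, 1990.

\bibitem{Bat} M.~Batanin, \emph{Monoidal globular categories as a natural environment for the theory of weak $n$-categories}, Adv. Math. \textbf{136} (1998), 39--103.

\bibitem{Bor} F.~Borceux, \emph{Handbook of Categorical Algebra 2: Categories and Structures}, Cambridge University Press, 1994.

\bibitem{BG15} J.~Bourke and N.~Gurski, \emph{A cocategorical obstruction to tensor products of Gray-categories}, arXiv:1412.1320.

\bibitem{BG17} J.~Bourke and N.~Gurski, \emph{The Gray tensor product via factorisation}, arXiv:1508.07789.

\bibitem{Cin} J.~\v{C}in\v{c}ura, \emph{On a tensor product in initially structured categories}, Math. Slovaca \textbf{29} (1979), 245--255.

\bibitem{DE} E.~J.~Dubuc and L.~Espa\~nol, \emph{Topological functors as familiarly-fibrations}, arXiv:math/0611701.

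\bibitem{FM} S.~Forest and S.~Mimram, \emph{Rewriting in Gray categories with applications to coherence}, arXiv:2109.05369.

\bibitem{Her} C.~Hermida, \emph{Representable multicategories}, Adv. Math. \textbf{151} (2000), 164--225.

\bibitem{Kel} G.~M.~Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. \textbf{22} (1980), 1--83.

\bibitem{Kock} A.~Kock, \emph{Closed categories generated by commutative monads}, J. Austral. Math. Soc. \textbf{12} (1971), 405--424.

\bibitem{Lei} T.~Leinster, \emph{Higher Operads, Higher Categories}, Cambridge University Press, 2004.

\bibitem{Man} O.~Manzyuk, \emph{Closed categories vs.\ closed multicategories}, Theory Appl. Categ. \textbf{26} (2012), 132--175.

\bibitem{Web} M.~Weber, \emph{Free products of higher operad algebras}, arXiv:0909.4722. Numbering refers to the 2009 version.

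\bibitem{WebMult} M.~Weber, \emph{Multitensors as monads on categories of enriched graphs}, Theory Appl. Categ. \textbf{28} (2013), arXiv:1106.1977.

\end{thebibliography}

\end{document}
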